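# Scroll ring chimera states of arbitrary knot type in oscillatory networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the 3D Kuramoto model with inertia has asymptotically stable scroll ring chimera states, previously known from simulations. The filament can be any smooth knot or link, with a prescribed tube radius and any integer charge on each component. For every coupling radius, including nearest-neighbor coupling, the core can have a stepwise frequency profile with arbitrarily many levels. For large coupling radii it can instead be incoherent, with an arbitrarily small local order parameter. The states are exponentially attracting invariant tori of the finite network. They exist for every sufficiently small relative coupling radius $r$, in an explicit region of small phase lag and weak damping that depends on $r$ but not on the number of oscillators.

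---

A scroll wave rotates around a curve, called its filament. When the filament closes, the wave is a scroll ring [1]. Closed filaments can also be knotted and linked [2]. Since they can shrink or reconnect, a basic question is which of them a homogeneous medium can sustain forever.

In networks of identical oscillators, the filament may be a tube of drifting oscillators inside a frequency-locked wave. This is a chimera state [3]. Chimeras in finite networks can be very long transients [4], so a long simulation does not settle their stability. As in [5], we distinguish locked and drifting oscillators by their frequencies.

Scroll wave chimeras were found numerically in [6], and Hopf links and trefoils in [7, 8]. In the simulations of [7], without inertia, single rings shrink and knots do not survive nearest-neighbor coupling. Persistent rings were observed with inertia in [9]. Maistrenko, Sudakov and Sliusar [10] then gave initial conditions that numerically produce single and multiple rings of different diameters. They also conjectured that large networks have rings with stepwise frequency profiles, like the spiral cores in [11].

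Analytical work covers continuum models with cosine coupling [12], clusters in global and random networks with inertia [13–15], and solitary oscillators [16]. We know of no earlier proof that a stable ring or knotted chimera exists.

We consider the model of [9, 10],

$$
\ddot\varphi_{ijk}+\epsilon\dot\varphi_{ijk}=\frac{\mu}{|B_P|}\sum_{(i',j',k')\in B_P(i,j,k)}\sin(\varphi_{i'j'k'}-\varphi_{ijk}-\alpha). \tag{1}
$$

The indices are taken modulo $N$, and $B_P$ is the lattice ball of integer radius $P\ge1$. The relative coupling radius is $r=P/N$.

We measure length in units of $P$, so the sites $x$ fill a periodic cube of side $\ell=1/r$. We write $x\sim y$ when $|x-y|\le1$. **An integral over sites means the sum divided by $|B_P|$**, and the measure of a set of sites has the same normalization. After multiplying time by $\sqrt{\mu\cos\alpha}$, Eq. (1) becomes

$$
\ddot\varphi_x+\gamma\dot\varphi_x=\int_{y\sim x}\big[\sin(\varphi_y-\varphi_x)-\tau\cos(\varphi_y-\varphi_x)\big], \tag{2}
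$$

where $\tau=\tan\alpha$ and $\gamma=\epsilon/\sqrt{\mu\cos\alpha}$. Put $\Omega=\tau/\gamma$ and $\eta=1/\Omega$. For an arbitrary fixed integer $b\ge6$, our parameter region is

$$
\ell^{-b}\le\tau\le\ell^{-5},\qquad \ell^{0.6}\le\Omega\le\ell^{0.9}. \tag{3}
$$

For every $\epsilon>0$, it has nonempty interior in the $(\alpha,\mu)$ plane.

Let $\Gamma$ be a smooth oriented link in the open unit cube, with components $\Gamma_i$ and integer charges $q_i$. Let $\rho>0$ be smaller than both the maximal radius of an embedded tube around $\Gamma$ and the distance from $\Gamma$ to the faces. The *tubes* are the components of $\{\delta<\rho\ell\}$, where $\delta(x)=\operatorname{dist}(x,\ell\Gamma)$. In this paper we prove the following result.

**Theorem.** *Fix $\Gamma,q_i,\rho,b$ and an integer $n\ge4$. There are positive constants $\ell_0,P_0,c,C$ such that the following holds for all $P\ge1$, all $N\ge\ell_0P$ and all parameters in (3).*

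*System (2) has an invariant torus that exponentially attracts a forward-invariant neighborhood $\mathcal U$. This neighborhood contains all states within distance $\gamma^7$ of the torus in the maximum norm. Every solution in $\mathcal U$ has the following properties for all $t\ge0$.*

*(i) The oscillators outside the tubes are frequency locked: their unwrapped phase differences stay bounded. Coupled pairs of them differ by at most $C\eta$ modulo $2\pi$. Along any closed path $\beta$ of such pairs that does not cross the faces of the cube, the phase has winding number $\sum_iq_i\operatorname{lk}(\beta,\ell\Gamma_i)$.*

*(ii) Every oscillator $x$ in a tube drifts relative to every oscillator $y$ outside the tubes: $\dot\varphi_x-\dot\varphi_y\ge c\Omega$.*

*The torus can be chosen with either of two inner structures.*

*(a) Stepwise core, for every $P\ge1$. Each tube consists of concentric frequency-locked layers. Their frequencies occupy $n$ bands separated by at least $c\Omega$, and adjacent layers lie in different bands. At least $2^{c\ell}$ such attractors coexist.*

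*(b) Incoherent core, for $P\ge P_0$. Any two nearest lattice neighbors in a tube differ in frequency by at least $c\Omega$. The local order parameter $O_x=\int_{y\sim x}e^{i\varphi_y}$ satisfies*

$$
\limsup_{t\to\infty}\frac1t\int_0^t|O_x(t')|^2\,dt'\le\frac3n
$$

*if the coupling ball of $x$ lies in a tube. If that ball lies outside the tubes, then $|O_x|\ge1-C\eta^2$.*

A circle with charge one gives a scroll toroid chimera with prescribed major and minor diameters. Several circles give multiple rings.

The mechanism is as follows. A cluster rotates at a frequency determined by the fraction of its neighbors that belong to it. Clusters with very different frequencies almost decouple. The tubes then act as holes in the locked medium, and holes trap phase winding, as they do for permanent currents in superconductors [17].

The main difficulty is that a phase twist produces a nonconservative force proportional to $\tau$, which the damping must dominate. This is the reason for the upper bound on $\Omega$ in (3). We therefore cannot fix the network and let $\Omega\to\infty$. Instead we average locally in space, with constants independent of its size. Local averaging is also used for rotor chains in [18].

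Below, $c$ and $C$ denote positive constants that depend only on the fixed data of the theorem. The number $\ell$ is large, and $o(1)$ refers to $\ell\to\infty$, uniformly in $P$ and in (3). Set

$$
K=20b,\qquad R=4K+10.
$$

Then $\eta^K\le\gamma^{10}$.

To construct the initial conditions, we first divide the sites into clusters $V_j$. The cluster $V_0$ consists of all sites outside the tubes. The *region* of a cluster is the exterior, layer or tube that it occupies.

For a stepwise core, fix a large $M$. Take any sequence of levels $a_j\in\{1,\dots,n\}$ that begins with $1,\dots,n$ and has $a_j\ne a_{j+1}$. Keep as many terms as possible subject to $\sum M^{a_j}\le\rho\ell$. Multiply the numbers $M^{a_j}$ by a common factor in $[1,2]$ to obtain thicknesses $h_j$ with sum $\rho\ell$. Starting at the axis, cut each tube into concentric layers of these thicknesses. Each layer is a cluster.

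For an incoherent core, put

$$
T=2K+1,\qquad L_j=T^{n+1}+T^j\quad(1\le j\le n),\qquad L=\sum_jL_j.
$$

Since $L_j/L\le2/n\le1/2$, we can color $\mathbb Z/L\mathbb Z$ so that color $j$ occurs $L_j$ times and consecutive residues have different colors. Color each tube site by the sum of its three lattice indices. The sites of one color in one tube form a cluster.

Write $x\approx y$ if $x\sim y$ and the two sites are in the same cluster. Let $\mathcal C$ be the space of functions constant on each cluster, and let $\Pi$ be the projection onto $\mathcal C$ by cluster means. Define

$$
d=\Pi\int_{y\approx x}1,\qquad
\mathcal E_x(u)=\int_{y\approx x}|u_y-u_x|^2,\qquad
\mathcal E(u)=\frac12\int_x\mathcal E_x(u).
$$

The value of $d$ on $V_j$ is denoted by $d_j$. We use the inner product $\langle u,v\rangle=\int uv$, its norm $\|\cdot\|$, and the maximum norm $|\cdot|_\infty$.

**Lemma 1.** *For sufficiently large $M$, respectively $P_0$, both partitions have the following properties.*

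*(P1) $\int_{y\approx x,\,y\ne x}1\ge c$ for every $x$.*

*(P2) If $x,y$ are in the same cluster and $|x-y|\le R$, then*

$$
|u_x-u_y|^2\le C\Big(\mathcal E_x(u)+\mathcal E_y(u)+\int_{z\in B(x,10R)}\mathcal E_z(u)\Big).
$$

*(P3) $\|u-\Pi u\|^2\le C\ell^5\mathcal E(u)$.*

*(P4) Suppose that the integers $k_j$ satisfy $\sum k_j=0$ and $0<\sum|k_j|\le2K$, and that all clusters with $k_j\ne0$ meet one ball of radius $R$. Then $|\sum k_jd_j|\ge c$.*

*Moreover, $d_0-d_j\ge c$ for $j\ne0$.*

*Proof.* A ball of radius $10R$ meets at most one dividing surface. If it meets one, $\nabla\delta$ varies in it by less than $1/100$. Since $|\nabla\delta|=1$, there is a signed coordinate direction $\mathbf e$ along which the depth in the region increases at rate at least $1/2$. If the ball meets no surface, take any coordinate direction. In particular, every point of a region is within distance $6$ of the center of a ball of radius $2$ contained in that region.

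To prove (P2), go from $x$ to $x+5R\mathbf e$, then along three coordinate segments to $y+5R\mathbf e$, and then to $y$. This path has bounded length and stays in the region.

If $P<100$, we are in the stepwise case. The path consists of boundedly many lattice bonds within the cluster, each of weight at least $c$. This gives (P1) and (P2).

Otherwise, mark points on the path at spacings between $1/4$ and $1/2$. The balls of radius $1/50$ around the intermediate points lie in the region, and each meets the cluster in measure at least $c$. Sites in consecutive balls are coupled. The first ball gives (P1). For (P2), apply Cauchy–Schwarz to a chain with one site in each ball and average over these sites.

Each region has intrinsic diameter at most $C\ell$. Two sites of a cluster can therefore be joined within it by at most $C\ell$ steps of length at most $21$. By (P1), each intermediate site can be replaced by a neighbor $z$ with $\mathcal E_z(u)\le C\mathcal E(u)$. Then (P2) gives

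$$
|u_x-u_y|^2\le C\ell^2\big(\mathcal E_x(u)+\mathcal E_y(u)+\mathcal E(u)\big).
$$

Averaging over $y$ in the cluster of $x$ and integrating over $x$ proves (P3).

In both constructions $d_0=1-O(1/\ell)$. Consider a layer of outer radius $s$ and thickness $h_j$. Its measure is comparable to $\ell sh_j$. The coupled pairs leaving it have measure comparable to $\ell s$. For the upper bound, count the sites within distance one of its boundary. For the lower bound, note that the crossing pairs within distance $5$ of any outer boundary point have measure bounded below: use one bond if $P<100$, and two balls of radius $1/50$ on opposite sides otherwise. Hence

$$
c_1/h_j\le1-d_j\le C_1/h_j,
$$

with $c_1,C_1$ independent of $M$. For $M>4C_1/c_1$, different levels give separated ranges of $d_j$. A ball of radius $R$ meets at most two clusters, and they are adjacent. This proves (P4) in the stepwise case.

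In the incoherent case the ball meets at most one tube. Counting along lattice lines gives $d_j=L_j/L+O(1/P+1/\ell)$ for its colors. Thus

$$
\sum_{j=0}^nk_jd_j=\frac1L\sum_{j=1}^n(k_j+k_0)L_j+O(1/P+1/\ell).
$$

Suppose that the integer sum on the right vanishes. Since $|k_j+k_0|<T$, reduction modulo $T^2,\dots,T^{n+1}$ gives $k_j=-k_0$ for all $j\ge1$. Together with $\sum k_j=0$, this forces all $k_j$ to vanish, a contradiction. Therefore (P4) holds for large $P_0$ and $\ell$. The last assertion follows from the estimates for $d_j$. ∎

We need two consequences. Integrating (P2) over pairs of sites gives

$$
\min_{m\in\mathcal C}\int_{B(x,R/2)}|u-m|^2\le C\int_{z\in B(x,11R)}\mathcal E_z(u). \tag{4}
$$

Next, suppose that $\int_{y\approx x}a_{xy}(u_x-u_y)=f_x$, with $1/2\le a_{xy}\le1$. By (P1), $u_x$ is a weighted mean of its neighbors, with bounded density, plus $O(|f_x|)$. Comparing with the minimizer in (4), we obtain for $x\approx y$

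$$
|u_x-u_y|\le C\Big(\int_{z\in B(x,11R)}\mathcal E_z(u)\Big)^{1/2}+C(|f_x|+|f_y|). \tag{5}
$$

We now construct the phase of the scroll wave.

**Lemma 2.** *There is a phase field $\theta$, zero in the tubes and having the winding numbers in (i), such that*

$$
\int_{y\approx x}\sin(\theta_y-\theta_x)=0,\qquad \mathcal E(e^{i\theta})\le C\ell,
$$

*and $|\theta_y-\theta_x|\le C\ell^{-0.95}$ modulo $2\pi$ whenever $x\approx y$.*

*Proof.* Take half the solid angle subtended by each $\Gamma_i$ and sum with weights $q_i$. This gives a smooth circle-valued function $\Theta$ off $\Gamma$ with the required winding numbers [19]. A collar of the faces of the cube is simply connected, so we can lift $\Theta$ there and cut it off. This makes $\Theta$ periodic.

For $x\approx y$ in $V_0$, let $\omega_{xy}=O(1/\ell)$ be the increment of $\Theta(\cdot/\ell)$ along the segment from $x$ to $y$. Define the even function $\Psi$ by $\Psi(0)=0$ and $\Psi''(s)=\cos(\min\{|s|,1\})$. Minimize the convex functional

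$$
\iint_{x\approx y,\ x\in V_0}\Psi(\omega_{xy}+\vartheta_y-\vartheta_x)
$$

over real functions $\vartheta$. Comparison with $\vartheta=0$ shows that the minimum is at most $C\ell$. Put $\theta=\Theta(\cdot/\ell)+\vartheta$ on $V_0$. The energy bound follows from $\Psi(s)\ge s^2/4$.

It remains to bound the increments $\omega_{xy}+\vartheta_y-\vartheta_x$. Once they are smaller than one, $\Psi'$ equals the sine, and the winding numbers are those of $\Theta$.

Fix $x_0\in V_0$. In $B(x_0,\rho\ell/2)$, lift $\Theta$ and let $u$ be the resulting real lift of $\theta$, extended by zero off $V_0$. Away from the edge of this ball, the Euler equation is

$$
\int_{y\approx x}a_{xy}(u_y-u_x)=0,\qquad
a_{xy}=\frac{\Psi'(u_y-u_x)}{u_y-u_x}. \tag{6}
$$

The coefficients are symmetric, lie in $[1/2,1]$, and satisfy $|1-a_{xy}|\le|u_y-u_x|$.

Set $E(s)=s^{-3}\int_{B(x_0,s)}\mathcal E_x(u)$. We claim that there are constants $\lambda,\sigma\in(0,1/20)$ such that

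$$
E(\lambda s)\le\lambda^{-1/10}E(s)
\quad\text{if }\ \sigma^{-1}\le s\le\sigma\ell\ \text{ and }\ E(s)\le\sigma. \tag{7}
$$

We use the compactness method of [20]. Consider any sequence with $s\to\infty$, $s/\ell\to0$ and $0<E(s)\to0$, with arbitrary $P$ and $x_0$. It suffices to show, for each fixed $\lambda<1/20$, that a subsequence satisfies

$$
\limsup E(\lambda s)/E(s)\le C_0,
$$

where $C_0$ is independent of $\lambda$. Choosing $\lambda^{-1/10}>C_0$ then proves (7) by contradiction.

Put $v=u/(s\sqrt{E(s)})$, so that $\int_{B(x_0,s)}\mathcal E_x(v)=s$. At a point $z$ of the exterior region, let $\tilde v(z)$ be the mean of $v_x$ over $V_0$ with weights $(12-|z-x|)_+$. The total weight is at least $c$. For $x\in V_0$ with $|x-z|\le12$, (P2) gives

$$
\begin{aligned}
|\nabla\tilde v(z)|^2&\le C\int_{y\in B(z,11R)}\mathcal E_y(v),\\
|v_x-\tilde v(z)|^2&\le C\mathcal E_x(v)+C\int_{y\in B(z,11R)}\mathcal E_y(v).
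\end{aligned} \tag{8}
$$

In the coordinate $\xi=(z-x_0)/s$, the functions $\tilde v$ therefore have bounded Dirichlet integrals in $B(0,2/3)$. Their mean-square distance from $v$ is $O(s^{-2})$.

Along a subsequence, the rescaled exterior regions converge locally in $C^1$ to a set $\mathbb H$. This is either $\mathbb R^3$ or a half-space whose closure contains $0$. Flatten the boundaries by maps tending to the identity, and subtract constants from $v$. By Rellich's theorem, a subsequence of $\tilde v$ converges in $L^2$, and weakly in $H^1$, to a function $U$ on $\mathbb H\cap B(0,1/2)$.

Let $\zeta\in C_c^\infty(B(0,1/3))$, and test (6) with $\zeta(\xi_x)/s$. Replacing $a_{xy}$ by one costs $O(\sqrt{E(s)})$, and Taylor expansion of $\zeta$ costs $O(1/s)$. Hence

$$
s^{-2}\iint_{x\approx y,\ x\in V_0}(v_y-v_x)\,(y-x)\cdot\nabla\zeta(\xi_x)\to0.
$$

Replace $\nabla\zeta$ by $\chi\nabla\zeta$, where the smooth cutoff $\chi$ is supported at depth at least $h$ in $\mathbb H$ and equals one beyond depth $2h$. By Cauchy–Schwarz, this costs $O(\sqrt h)$. Summation by parts and the cubic symmetry of the coupling ball turn the new expression into

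$$
-\nu_Ps^{-3}\int_xv_x\operatorname{div}(\chi\nabla\zeta)(\xi_x)+o(1),
\qquad \nu_P=\int_{|y|\le1}y_1^2\in[c,1].
$$

The ratio $P^3/|B_P|$ is also bounded above and below. Passing to the limit and then letting $h\to0$ gives $\int_{\mathbb H}\nabla U\cdot\nabla\zeta\,d\xi=0$. Thus $U$ is harmonic with the Neumann boundary condition. Even reflection gives $|\nabla U|\le C$ on $\mathbb H\cap B(0,1/4)$.

Finally, test (6) with $\zeta^2(v-U(0))$, where $\zeta$ is now a cutoff between the radii $\lambda s+1$ and $2\lambda s$. This gives the Caccioppoli inequality

$$
\frac{E(\lambda s)}{E(s)}\le C\lambda^{-5}s^{-3}\int_{V_0\cap B(x_0,3\lambda s)}|v-U(0)|^2.
$$

By (8), the upper limit of the right side is at most

$$
C\lambda^{-5}\int_{\mathbb H\cap B(0,4\lambda)}|U-U(0)|^2\,d\xi\le C_0.
$$

This proves (7).

Decrease $\sigma$ so that $\sigma<\min\{\rho/4,1/(11R)\}$. Starting from $E(\sigma\ell)\le C\ell^{-2}$, iteration of (7) gives

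$$
E(s)\le C\ell^{-2}(\ell/s)^{1/10}\le C\ell^{-1.9}
$$

at every radius $s=\lambda^k\sigma\ell\ge1/\sigma$. In particular, the condition $E(s)\le\sigma$ persists. The last such radius is bounded, so (5) gives the required increment bound at $x_0$. ∎

Next we average the interaction between clusters. Put $p=\dot\varphi+\Omega d$ and $z=(\varphi,p)$. Equation (2) reads $\dot z=\Omega Z+F(z)$, where $Z=(-d,0)$ and

$$
F_x=\Big(p_x,\ \int_{y\sim x}\sin(\varphi_y-\varphi_x)\Big)
+\tau\Big(0,\ d_x-\int_{y\sim x}\cos(\varphi_y-\varphi_x)-\eta p_x\Big). \tag{9}
$$

A function or vector field is *invariant* if it is unchanged by the shifts $\varphi\mapsto\varphi+\psi$, $\psi\in\mathcal C$. A bar denotes the average over these shifts. Thus $\overline F$ is (9) with $\sim$ replaced by $\approx$. We write $X_W=(\nabla_pW,-\nabla_\varphi W)$, with gradients taken with respect to $\langle\cdot,\cdot\rangle$.

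Divide the periodic cube into cubes $Q$ with sides in $[1,2]$. Let $Q^*$ be the concentric ball of radius $R/2$. A field $G=\sum_QG_Q$ is *local* if $G_Q$ acts on and depends on only the sites in $Q^*$, and

$$
|G_{Q,x}|\le C,\qquad
\Big|\frac{\partial G_{Q,x}}{\partial z_y}\Big|\le C\big(\mathbf 1_{x=y}+|B_P|^{-1}\big). \tag{10}
$$

These bounds are required on every complex domain $|\operatorname{Im}\varphi|_\infty,|p|_\infty\le A$, with $C$ depending on $A$.

**Lemma 3.** *For $|p|_\infty\le2$, there is an analytic change of variables $\Phi$, within $C\eta$ of the identity in $C^2$, that transforms the system into*

$$
\dot z=\Omega Z+\hat F(z)+\mathcal R(z),\qquad
\hat F=\overline F+\eta^2(X_W+\tau Y). \tag{11}
$$

*Here $|\mathcal R|_{C^1}\le C\eta^K$, and both estimates use maximum norms. The fields $Y$ and $X_W=\sum_QX_{W_Q}$ are local, with invariant pieces. Each $W_Q$ depends only on the sites in $Q^*$, is invariant, and is even in $\varphi$.*

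*Proof.* Decompose a field into harmonics under cluster shifts, so that $G^{\mathbf k}(\varphi+\psi,p)=e^{i\mathbf k\cdot\psi}G^{\mathbf k}(\varphi,p)$. Use the bracket $[G,G']=DG'\,G-DG\,G'$, and define

$$
\mathcal IG=\sum_{\mathbf k\ne0}\frac{G^{\mathbf k}}{-i\,\mathbf k\cdot d}.
$$

Then $[Z,\mathcal IG]=G-\overline G$.

Call $F$ a word of degree one. Form further words by averaging, applying $\mathcal I$, and taking brackets and linear combinations. Degrees add under brackets. We first show that words of degree $k\le K$ are well defined and local.

Split the first term of (9) into the Hamiltonian fields of

$$
H_Q=\frac12\int_{x\in Q}\Big(p_x^2-\int_{y\sim x}\cos(\varphi_y-\varphi_x)\Big),
$$

and split the second by restriction to $Q$. This gives pieces $F_Q$ that satisfy (10). In each term of a word, replace the first copy of $F$ by $F_Q$. The resulting piece involves only sites within distance $2k$ of $Q$.

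Its harmonics satisfy $\sum k_j=0$ and $\sum|k_j|\le2k$. There are boundedly many of them, since $Q^*$ meets at most $n+1$ clusters. Each is obtained by averaging translates against a character. By (P4), averaging and $\mathcal I$ therefore preserve (10).

Brackets preserve (10) as well. Their derivatives contain products of two Jacobians of bounded range, and derivatives of Jacobian entries along bounded vectors. The products satisfy (10) directly. The other terms satisfy it by Cauchy's estimate.

Let $\Phi$ be the time-one map of $S=\sum_{k=1}^K\eta^kS_k$. In the expansion of $e^{\operatorname{ad}S}(\Omega Z+F)$, treat the parameters inside $F$ as fixed. The coefficient of $\eta^{k-1}$ is $[S_k,Z]+G_k$, where $G_k$ is determined by the earlier terms. Choose $S_k=\mathcal IG_k$. Inductively, $G_k$ is a word of degree $k$, and the coefficient becomes $\overline{G_k}$. Taylor's formula and Cauchy's estimates give the bounds on $\Phi$ and $\mathcal R$.

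We have $G_1=F$. Both $S_1$ and $F-\overline F$ have the form $(0,f(\varphi))$, so they commute. Consequently $G_2=[S_1,\overline F]$, which has zero average. The corrections thus begin at order $\eta^2$.

By multilinearity, each piece of a word is its value at $\tau=0$ plus $\tau$ times a field satisfying (10). At $\tau=0$ all pieces are Hamiltonian, since all our operations preserve that property. This gives $W_Q$ and $Y$.

At $\tau=0$, the reflection $(\varphi,p)\mapsto(-\varphi,p)$ reverses $F_Q$ and $Z$. Averaging preserves parity under this reflection, while $\mathcal I$ changes it. By induction, the reflection preserves the pieces of $S_k$ and reverses those of $G_k$. The Hamiltonians of the latter are therefore even in $\varphi$. ∎

For $w=(u,v)$, put $\mathcal N(w)^2=\mathcal E(u)+\|v\|^2$, and note that $\mathcal N(w)\le C\|w\|$. Let $[u]_Q$ be the distance from $u$ to $\mathcal C$ in $L^2(Q^*)$. By (4), $\sum_Q[u]_Q^2\le C\mathcal E(u)$.

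By (10), the Jacobian of an invariant piece is bounded on $L^2(Q^*)$. It also annihilates $\mathcal C\times\{0\}$. Summing over $Q$ gives

$$
\|DX_Ww\|+\|DYw\|\le C\mathcal N(w),\qquad
|D^2W(w,w')|\le C\mathcal N(w)\mathcal N(w'). \tag{12}
$$

Evenness and invariance imply that $\nabla_\varphi W_Q=0$ for $\varphi\in\mathcal C$. Suppose that $\varphi$ varies by less than one, modulo $2\pi$, on each set $V_j\cap Q^*$. Using local lifts, we get $\|\nabla_\varphi W_Q\|\le C[\varphi]_Q\le C[e^{i\varphi}]_Q$. This gradient is orthogonal to $\mathcal C$, so

$$
|\langle\nabla_\varphi W,u\rangle|\le C\,\mathcal E(e^{i\varphi})^{1/2}\mathcal E(u)^{1/2}. \tag{13}
$$

These estimates let us correct $\theta$ to a uniformly rotating state of the averaged system. Set $\kappa=\eta/\log\ell$.

**Lemma 4.** *There is a point $z^*=(\theta+u^*,p^*)$ with $\hat F(z^*)\in\mathcal C\times\{0\}$, such that $|p^*|_\infty\le C\eta$ and $|u_x^*-u_y^*|\le\kappa$ for $x\approx y$.*

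*Proof.* The components of $\hat F$ are

$$
\begin{aligned}
\hat F^\varphi&=p+\eta^2(\nabla_pW+\tau Y^\varphi),\\
\hat F^p&=\int_{y\approx x}\sin(\varphi_y-\varphi_x)-\eta^2\nabla_\varphi W+\tau g-\gamma p,
\end{aligned}
$$

where $g=d-\int_{y\approx x}\cos(\varphi_y-\varphi_x)+\eta^2Y^p$.

Consider the compact convex set of pairs $(u,p)$ satisfying

$$
\Pi u=0,\qquad \mathcal E(u)\le1,\qquad
\max_{x\approx y}|u_x-u_y|\le\kappa,\qquad |p|_\infty\le1.
$$

By Lemma 2, $\varphi=\theta+u$ has increments at most $2\kappa$ on the pairs $x\approx y$, and $\mathcal E(e^{i\varphi})\le C\ell$. Property (P2), applied to $e^{i\varphi}$, shows that (13) is available. The definition of $d$ gives $|\Pi g|_\infty\le C\eta^2$.

Map $(u,p)$ to $(u',p')$, where $\Pi u'=0$ and

$$
\begin{aligned}
p'&=\Omega\Pi g-\eta^2(1-\Pi)(\nabla_pW+\tau Y^\varphi),\\
\int_{y\approx x}a_{xy}(u'_x-u'_y)&=\big[-\eta^2\nabla_\varphi W+(1-\Pi)(\tau g-\gamma p)\big]_x,\\
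a_{xy}&=\int_0^1\cos\big(\theta_y-\theta_x+s(u_y-u_x)\big)\,ds.
\end{aligned}
$$

The right side of the second equation has zero cluster means, and $a_{xy}\in[1/2,1]$ is symmetric. Hence $u'$ is uniquely defined and depends continuously on $(u,p)$.

We have $|p'|_\infty\le C\eta$. Test the second equation with $u'$, and use (13), (P3) and the bound $C\ell^3$ on the total measure. By (3),

$$
\mathcal E(u')^{1/2}\le C(\eta^2\ell^{1/2}+\tau\ell^4)\le C\eta\ell^{-0.1}=o(\kappa).
$$

The right side of that equation has maximum norm $O(\eta^2+\tau)=o(\kappa)$. Thus (5) gives $\max_{x\approx y}|u'_x-u'_y|=o(\kappa)$, and Brouwer's theorem provides a fixed point.

At this point, the first equation gives $\Pi(\tau g-\gamma p)=0$ and $(1-\Pi)\hat F^\varphi=0$. The second equation and Lemma 2 then give $\hat F^p=0$. ∎

Our initial condition is $\Phi(z^*)$. To study its stability, let $\mathcal A=D\hat F(z^*)$. This operator annihilates $\mathcal C\times\{0\}$. Write $w^\perp=(u^\perp,v)=(u-\Pi u,v)$, and let $\mathcal A^\perp w=(\mathcal Aw)^\perp$ on the subspace $\Pi u=0$.

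**Lemma 5.** *For $t\ge0$,*

$$
|e^{t\mathcal A^\perp}w|_\infty\le\gamma^{-2}e^{-\gamma t/4}|w|_\infty.
$$

*Proof.* The Hamiltonian part of $\hat F$ is generated by

$$
\hat H=\tfrac12\|p\|^2-\tfrac12\iint_{x\approx y}\cos(\varphi_y-\varphi_x)+\eta^2W.
$$

By Lemma 4 and (12), its quadratic form at $z^*$ satisfies

$$
\mathcal H(w):=\tfrac12D^2\hat H(w,w)=(\tfrac12+o(1))\mathcal N(w)^2.
$$

The equation $\dot w=\mathcal Aw$ has the form $\dot w=X_{\mathcal H}(w)-\gamma(0,v)+f$, where

$$
f=\tau\Big(0,\int_{y\approx x}\sin(\varphi^*_y-\varphi^*_x)(u_y-u_x)\Big)+\tau\eta^2DYw.
$$

The small twist now gives the essential estimate

$$
\|f\|\le C\tau(\kappa+\eta^2)\mathcal N(w)=o(\gamma)\mathcal N(w).
$$

The Hamiltonian part conserves $\mathcal H$. Using (12), (P3) and $\gamma\ell^{5/2}\to0$, we obtain

$$
\begin{aligned}
\dot{\mathcal H}&=-\gamma\|v\|^2+o(\gamma)\mathcal N(w)^2,\\
\frac d{dt}\langle u^\perp,v\rangle&\le\|v\|^2-\mathcal E(u)+o(1)\mathcal N(w)^2.
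\end{aligned}
$$

Therefore $\mathcal V=\mathcal H+\frac\gamma2\langle u^\perp,v\rangle$ equals $(\frac12+o(1))\mathcal N(w)^2$ and satisfies $\dot{\mathcal V}\le-(1-o(1))\gamma\mathcal V$. Another use of (P3) gives

$$
\|w^\perp(t)\|\le C\ell^4e^{-\gamma t/3}|w(0)|_\infty. \tag{14}
$$

It remains to control individual oscillators uniformly in $P$. The off-diagonal blocks of $\mathcal A$ have bounded range and size $O(1/|B_P|)$. Each cluster has measure at least $c$, so $|\Pi u|_\infty\le C\|u\|$. Consequently

$$
\dot w_x^\perp=\mathcal A_{xx}w_x^\perp+O(\|w^\perp\|),\qquad
\mathcal A_{xx}=\begin{pmatrix}0&1\\-c_x&0\end{pmatrix}+o(1),
$$

where $c\le c_x\le1$ by (P1).

The diagonal blocks of a Hamiltonian Jacobian have zero trace. Hence $\operatorname{tr}\mathcal A_{xx}=-\gamma+O(\tau\eta^2)$. The traceless part of $\mathcal A_{xx}$ is bounded and has determinant at least $c/2$, so its exponential is bounded for all times. Thus $|e^{t\mathcal A_{xx}}|\le Ce^{-\gamma t/3}$. Variation of constants and (14) yield

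$$
|w^\perp(t)|_\infty\le C(1+\ell^4t)e^{-\gamma t/3}|w(0)|_\infty.
$$

The lemma follows because $\gamma\le\ell^{-5}$. ∎

*Proof of the theorem.* We restore the remainder $\mathcal R$ by a cone argument of the standard kind [21]. Write $z=z^*+(\psi,0)+w$, where $w=w^\perp$ and $\psi$ belongs to the torus of cluster shifts. Define

$$
|w|_*=\sup_{t\ge0}e^{\gamma t/4}|e^{t\mathcal A^\perp}w|_\infty.
$$

By Lemma 5, $|w|_\infty\le|w|_*\le\gamma^{-2}|w|_\infty$. The linear flow contracts this norm at rate $\gamma/4$.

Let $\mathcal U=\{|w|_*\le\gamma^4\}$. The second derivative of $\hat F$ is bounded in the maximum norm. Only $\mathcal R$ depends on $\psi$, and $|\mathcal R|_{C^1}\le C\gamma^{10}$. In $\mathcal U$, the upper right derivative therefore satisfies

$$
D^+|w|_*\le-\tfrac\gamma5|w|_*+C\gamma^8. \tag{15}
$$

Hence $\mathcal U$ is forward invariant. For the difference of two solutions, with $\psi$ lifted to $\mathcal C$, we likewise have

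$$
\begin{aligned}
D^+|\Delta w|_*&\le-\tfrac\gamma5|\Delta w|_*+C\gamma^8|\Delta\psi|_\infty,\\
|\Delta\dot\psi|_\infty&\le C|\Delta w|_*+C\gamma^{10}|\Delta\psi|_\infty.
\end{aligned}
$$

These inequalities make the cone $|\Delta w|_*\le\gamma^2|\Delta\psi|_\infty$ forward invariant. Outside it, $|\Delta w|_*$ decays at rate at least $\gamma/6$.

Let $\mathcal U_t$ be the image of $\mathcal U$ after time $t$. It meets every fiber $\psi=\text{const}$, because the image of $\{w=0\}$ projects to the torus by a map homotopic to the identity. The difference of two distinct points in the same fiber was outside the cone at all earlier times. Every fiber of $\mathcal U_t$ therefore has diameter at most $2\gamma^4e^{-\gamma t/6}$.

The nested compact sets $\mathcal U_t$ thus intersect in a continuous graph over the torus. This graph is invariant and attracts $\mathcal U$ exponentially. By (15), it lies in $|w|_*\le C\gamma^7$. Hence $\mathcal U$ contains its $\gamma^7$-neighborhood, also after applying $\Phi$.

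In the original variables, every solution in $\mathcal U$ satisfies

$$
\varphi_x(t)=\theta_x+u_x^*+\psi_j(t)+O(\eta),\qquad
\dot\varphi_x(t)=-\Omega d_j+O(\eta) \tag{16}
$$

for $x\in V_j$ and all $t\ge0$. The first formula and Lemmas 2 and 4 give (i), since adding a real function with small increments preserves winding numbers. They also give $|O_x|\ge1-C\eta^2$ outside the tubes. The second formula and Lemma 1 give (ii) and the frequency separations in (a) and (b).

In case (a), at least $c\ell$ levels $a_j$ can be chosen freely, each in $n-1$ ways. The frequency profile determines the levels, so the resulting attractors are distinct.

In case (b), let the coupling ball of $x$ lie in a tube, and choose a site $x_j$ of each color in that ball. By (P2) and (16),

$$
O_x=\sum_{j=1}^n\frac{L_j}{L}e^{i\varphi_{x_j}}+O(\eta+1/P).
$$

For two different colors, the phase difference $\phi$ obeys $\dot\phi=\nu+O(\eta)$, with a constant $|\nu|\ge c\Omega$. Integrating $\nu e^{i\phi}=\dot\phi e^{i\phi}+O(\eta)$ shows that the long-time averages of $e^{i\phi}$ are $O(\eta^2)$. The upper limit of the mean of $|O_x|^2$ is therefore at most

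$$
\sum_j(L_j/L)^2+O(\eta+1/P)\le\frac2n+O(\eta+1/P)\le\frac3n
$$

for large $P_0$ and $\ell_0$. ∎

Region (3) does not depend on the link. Any finite collection of knots, links and charges is therefore realized by coexisting attractors of one network at the same parameter values, once $r$ is small enough. The states also survive autonomous perturbations of (2) of $C^1$ size at most $\gamma^{10}$, such as a small spread of natural frequencies, because these can be included in $\mathcal R$.

The theorem has definite limits. It requires small phase lag and weak damping, and it does not cover the values near $\alpha=0.4$ simulated in [10] or the particular initial conditions used there. We have not computed $\ell_0$ and $P_0$, and the basin that we guarantee is small. The incoherent core consists of many interlaced frequency groups, and we make no claim that it is chaotic. The hyperchaos reported in [10] remains a numerical observation.

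Within its parameter range, the result shows that inertia stabilizes scroll filaments of every knot and link type in a network of identical oscillators. The drifting core acts as the obstacle that holds the wave in place, so no inhomogeneity of the medium is needed.
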